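\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[A short proof of the Busenberg--Travis relaxation limit]{A short proof
of existence and relaxation \\ for the fluid approximation of the \\
Busenberg--Travis system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carrillo, Chen, Du, and J\"ungel approximated the Busenberg--Travis
cross-diffusion system by quantum Navier--Stokes equations with drag forces.
Their existence theorem and their two limit theorems are given short,
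self-contained proofs. The fluid equations are not regularized. They are solved
by one Galerkin limit for the effective velocity, and one test function yields
all a priori bounds, including the entropy inequality. The energy balance is
recovered afterwards by density-weighted mollification and turns out to be an
equality. Both limit theorems follow from an approximate Darcy law. One
integrability exponent in the original existence statement is corrected, and a
counterexample shows that the correction is necessary.
\end{abstract}

\maketitle

\section{Introduction}

This paper simplifies the analysis, due to Carrillo, Chen, Du, and J\"ungel
\cite{CCDJ25}, of a fluid model that relaxes to the equations of Busenberg and
Travis \cite{BuTr83},
\begin{align}\label{1.BT}
  \pa_t\rho_i=\diver(k_i\rho_i\na\bar\rho),\quad \bar\rho:=\rho_1+\rho_2
  \quad\mbox{in }Q:=\T^d\times(0,T),\ i=1,2.
\end{align}
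Here, $\rho_1$ and $\rho_2$ are the densities of two populations on the torus
$\T^d=\R^d/{\mathbb Z}^d$, which move away from crowded regions with mobilities
$k_1,k_2>0$.

\subsection{Motivation and model setting}

In the model of \cite{CCDJ25}, each species is a quantum Navier--Stokes fluid
with velocity $u_i$:
\begin{align}
  & \pa_t\rho_i+\diver(\rho_iu_i)=0, \label{1.mass} \\
  & \eps\pa_t(\rho_iu_i)+\eps\diver(\rho_iu_i\otimes u_i)
  =\eps\rho_i\na\bigg(\frac{\Delta\sqrt{\rho_i}}{\sqrt{\rho_i}}\bigg)
  +\eps\diver(\rho_i\na u_i) \label{1.mom} \\
  &\phantom{xx}-\eps u_i-\eps\rho_i|u_i|^2u_i-k_i^{-1}\rho_iu_i
  -\rho_i\na\bar\rho, \nonumber \\
  & \rho_i(0)=\rho_i^0,\quad (\rho_iu_i)(0)=\rho_i^0u_i^0. \label{1.ic}
\end{align}
The parameter $\eps>0$ is small. For $\eps=0$, equation \eqref{1.mom} is Darcy's
law, and we are back at \eqref{1.BT}. The energy, its dissipation, and the
entropy of $\rho=(\rho_1,\rho_2)$, $u=(u_1,u_2)$ are
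\begin{align*}
  E(\rho,u) &= \int_{\T^d}\bigg(\frac{\bar\rho^2}{2}+\eps\sum_{i=1}^2
  \Big(\frac12\rho_i|u_i|^2+|\na\sqrt{\rho_i}|^2\Big)\bigg)dx, \\
  \D(\rho,u) &= \sum_{i=1}^2\int_{\T^d}\Big(k_i^{-1}\rho_i|u_i|^2
  +\eps\big(\rho_i|\na u_i|^2+|u_i|^2+\rho_i|u_i|^4\big)\Big)dx, \\
  H(\rho) &= \sum_{i=1}^2k_i^{-1}\int_{\T^d}\rho_i(\log\rho_i-1)dx.
\end{align*}
The interest of the model is that $E$ and $H$ account for the two Lyapunov
functionals of \eqref{1.BT}, the Rao and the Boltzmann--Shannon entropy.

Most of the work lies in constructing solutions for which both $E$ and $H$ are
controlled. The first needs the test function $u_i$ in \eqref{1.mom} and the
second needs
$$
  v_i:=\na\log\rho_i.
$$
A Galerkin space that contains $u_i$ does not, in general, contain $v_i$. The
usual remedy is to regularize the equations so strongly that $v_i$ becomes
admissible after the Galerkin limit, and then to remove the regularizations. We
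show that this can be avoided.

\subsection{Key ideas}

First, the two test functions are not needed separately. The single test function
$$
  z_i=u_i+\tfrac14v_i
$$
gives all the a priori bounds, with the right dependence on $\eps$. We therefore
take $z_i$ as the Galerkin unknown. The mass equation then reads
$\pa_t\rho_i+\diver(\rho_iz_i)=\frac14\Delta\rho_i$, so the approximate densities
are smooth and positive, although nothing has been added to the system. The
factor $\frac14$ does not serve to cancel the Korteweg term. It is just small
enough for Young's inequality to absorb all terms without a sign.

Second, the exact energy balance, which this scheme does not provide, can be read
off from the limit. The a priori estimate places $u_i$, $v_i$ in
$L^4(\rho_i\,dxdt)$ and their gradients in $L^2(\rho_i\,dxdt)$. By H\"older's
inequality, mollification with the weight $\rho_i$ converges in such spaces,
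without any upper or lower bound for $\rho_i$. The energy identity for smooth
functions thus carries over to the weak solution.

Third, in the limit $\eps\to0$ the momentum equation is needed only once, to show
that Darcy's law holds up to an error $O(\eps^{1/4})$. For $k_1=k_2$, it then
suffices to estimate the $L^2$ distance between the total densities. Neither a
relative kinetic energy nor a momentum equation for the limit is required.

\subsection{State of the art}

The existence proof in \cite{CCDJ25} combines a Galerkin scheme for $u_i$ with
artificial diffusion in the mass equation and a compensating term in the momentum
equation. Energy and entropy are estimated one after the other. For the entropy,
$v_i$ is inserted in the Galerkin equation, a step that needs further
justification for the reason given above. For one species with drag forces,
Vasseur and Yu \cite{VaYu16} justify this test function by means of four
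regularization parameters, involving a singular pressure and high-order
capillarity. The recent work \cite{JuPh26} also uses four parameters. L\"u,
Zhang, and Zhong \cite{LZZ19} instead construct smooth solutions to a regularized
system by De Giorgi's method, for small capillarity.

The ingredients of our proof have a history. The test function $v_i$ is that of
Bresch and Desjardins \cite{BrDe03}. J\"ungel \cite{Jue10} applied the Galerkin
method to an effective velocity $u+c\na\log\rho$ for quantum fluids. Testing with
an intermediate effective velocity gives the $\kappa$-entropy of Bresch,
Desjardins, and Zatorska \cite{BDZ15}, see also \cite{BVY22}, and
Lemma~\ref{lem.HN} is an estimate of this type. The closest scheme known to us is
that of Choi and Shvydkoy \cite{ChSh26}, who project only the effective velocity
in a regularized kinetic--fluid system.

That an $L^4$ bound for the velocity implies the energy equality goes back to
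Lions \cite{Lio60}, and cubic damping was exploited for this purpose in
\cite{HaRo17}. Density-weighted (Favre) mollification was used to prove energy
equalities in \cite{LeSh16,NNT19}, for densities bounded from above and below.
The inequality behind Lemma~\ref{lem.av} is familiar from optimal transport
\cite[Sec.~8.1]{AGS08}. Our contribution is to combine the effective velocity
scheme with this a posteriori argument, which makes both the regularizations and
the second a priori estimate unnecessary.

As for the limit $\eps\to0$, the compactness argument in Section~\ref{sec.eps} is
essentially that of \cite{CCDJ25}. Section~\ref{sec.eps2} is a reduced form of
the relative entropy method of Lattanzio and Tzavaras \cite{LaTz13}, and it
replaces a computation with eleven terms in \cite{CCDJ25}. For $k_1\neq k_2$, we
leave the individual fluxes unidentified, as \cite{CCDJ25} does. Elbar
\cite{Elb26} identifies them in one space dimension for a class of approximations
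that includes vanishing viscosity.

\subsection{Main results}

We write $\na u_i$ for the Jacobian matrix, take the divergence of a matrix row by
row, and omit $\T^d$ in the names of function spaces. As in \cite{LZZ19},
$\sqrt{\rho_i}\na u_i$ stands for the distribution
$\na(\sqrt{\rho_i}u_i)-u_i\otimes\na\sqrt{\rho_i}$, which gives a meaning to
$\rho_i\na u_i$ and $\rho_i|\na u_i|^2$. The notion of solution and the
hypotheses are taken from \cite{CCDJ25}.

\begin{definition}\label{def}
A pair $(\rho,u)$ is a {\em weak solution} to \eqref{1.mass}--\eqref{1.ic} if,
for $i=1,2$,
\begin{align*}
  & 0\le\rho_i\in L^\infty(0,T;L^2),\quad \sqrt{\rho_i}\in L^2(0,T;H^2),\quad
  \bar\rho\in L^2(0,T;H^1), \\
  & \sqrt{\rho_i}u_i\in L^\infty(0,T;L^2),\quad
  u_i,\ \sqrt{\rho_i}\na u_i\in L^2(Q),\quad \sqrt[4]{\rho_i}u_i\in L^4(Q),
\end{align*}
and if all smooth $\phi$ and $\psi$ with compact support in $\T^d\times[0,T)$
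satisfy
\begin{align}
  & \int_Q(\rho_i\pa_t\phi+\rho_iu_i\cdot\na\phi)dxdt
  +\int_{\T^d}\rho_i^0\phi(0)dx=0, \label{1.massw} \\
  & \int_Q(k_i^{-1}\rho_iu_i+\rho_i\na\bar\rho)\cdot\psi\,dxdt
  =\eps\int_{\T^d}\rho_i^0u_i^0\cdot\psi(0)dx \label{1.momw} \\
  &\phantom{xx}+\eps\int_Q\big(\rho_iu_i\cdot\pa_t\psi
  +\rho_i(u_i\otimes u_i-\na u_i):\na\psi
  -(u_i+\rho_i|u_i|^2u_i)\cdot\psi\big)dxdt \nonumber \\
  &\phantom{xx}-\eps\int_Q\Delta\sqrt{\rho_i}\,
  \big(2\na\sqrt{\rho_i}\cdot\psi+\sqrt{\rho_i}\diver\psi\big)dxdt. \nonumber
\end{align}
\end{definition}

The following hypotheses are in force throughout.
\begin{itemize}
\item[(A1)] Parameters: $d\le3$, $T>0$, $k_1,k_2>0$, and $0<\eps\le1$.
\item[(A2)] Data: $0\le\rho_i^0\in L^2$, $\sqrt{\rho_i^0}\in H^1$,
$\sqrt{\rho_i^0}u_i^0\in L^2$, and $\log\rho_i^0\in L^1$ for $i=1,2$.
\end{itemize}

\begin{theorem}[Existence of solutions]\label{thm.ex}
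Problem \eqref{1.mass}--\eqref{1.ic} has a weak solution such that $\rho_i>0$
a.e.\ and, for all $t\in[0,T]$,
\begin{align}
  & E(\rho(t),u(t))+\int_0^t\D(\rho,u)d\tau=E(\rho^0,u^0), \label{1.E} \\
  & H(\rho(t))+\int_0^t\int_{\T^d}\bigg(|\na\bar\rho|^2+\frac{\eps}{15}
  \sum_{i=1}^2\big(|\Delta\sqrt{\rho_i}|^2+|\na\sqrt[4]{\rho_i}|^4\big)\bigg)
  dxd\tau\le C_0, \label{1.H}
\end{align}
where $C_0$ depends only on $\rho^0$, $u^0$, $k_1$, $k_2$. Furthermore, for
$s>d/2+1$,
\begin{align}\label{1.time}
  \pa_t\sqrt{\rho_i}\in L^2(Q),\quad \pa_t\rho_i\in L^2(0,T;L^{3/2}),\quad
  \pa_t(\rho_iu_i)\in L^{4/3}(0,T;(H^s)'),
\end{align}
and $\pa_t\rho_i\in L^2(Q)$ if $d=1$. In particular, $\rho_i(0)=\rho_i^0$ a.e.\
and $(\rho_iu_i)(0)=\rho_i^0u_i^0$ in $(H^s)'$.
\end{theorem}

This is \cite[Theorem 1]{CCDJ25}, with equality instead of ``$\le$'' in
\eqref{1.E} and with one correction. The statement there (we refer to the arXiv
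version) lists $\pa_t\rho_i\in L^2(Q)$ for all $d\le3$, whereas its proof derives
\eqref{1.time}. For $d=2,3$, the listed property is false under (A2); see
Remark~\ref{rem.time}.

In the next two theorems, $(\rho^\eps,u^\eps)$ is any family of weak solutions
that satisfy \eqref{1.E} with ``$\le$'' and \eqref{1.H} for a.e.\ $t$. It does not
matter how they were constructed. We set
$\bar\rho^\eps=\rho_1^\eps+\rho_2^\eps$ and $\bar\rho^0=\rho_1^0+\rho_2^0$.

\begin{theorem}[Limit $\eps\to0$]\label{thm.eps}
Along a subsequence, $\rho_i^\eps\rightharpoonup\rho_i$ weakly* in
$L^\infty(0,T;L^2)$, $\rho_i^\eps u_i^\eps\rightharpoonup J_i$ weakly in
$L^2(0,T;L^{4/3})$, and $\bar\rho^\eps\to\bar\rho=\rho_1+\rho_2$ strongly in
$L^2(Q)$. The limit satisfies
\begin{align}\label{1.lim}
  \pa_t\bar\rho-\diver\big((k_1\rho_1+k_2\rho_2)\na\bar\rho\big)
  =-(k_2-k_1)\diver(k_2^{-1}J_2+\rho_2\na\bar\rho)
\end{align}
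in the sense of distributions, and $\bar\rho(0)=\bar\rho^0$ in $(W^{1,4})'$.
\end{theorem}

\begin{theorem}[Limit $\eps\to0$, $k_1=k_2$]\label{thm.eps2}
Suppose that $k_1=k_2=1$ and that $\bar\rho^0$ is smooth and positive. Let
$\sigma$ be the smooth solution to $\pa_t\sigma=\diver(\sigma\na\sigma)$,
$\sigma(0)=\bar\rho^0$, and set $\bar u=-\na\sigma$. Then the convergences of
Theorem~\ref{thm.eps} hold for the whole family, with $\bar\rho=\sigma$ and
$J_i=\rho_i\bar u$. Consequently, $(\rho_1,\rho_2)$ solves \eqref{1.BT} with
$\rho_i(0)=\rho_i^0$.
\end{theorem}

Sections \ref{sec.ex}, \ref{sec.eps}, and \ref{sec.eps2} contain the proofs of the
three theorems, in this order. Besides textbook facts on Sobolev spaces and linear
parabolic equations, we use only the Aubin--Lions lemma
\cite[Corollary 4]{Sim87}: if $X\hookrightarrow B\hookrightarrow Y$ are Banach
spaces and the first embedding is compact, then a bounded subset of $L^p(0,T;X)$
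whose time derivatives are bounded in $L^2(0,T;Y)$ is relatively compact in
$L^2(0,T;B)$ for $p=2$ and in $C([0,T];B)$ for $p=\infty$.

\section{Proof of Theorem \ref{thm.ex}: existence of solutions}\label{sec.ex}

In this section $\eps$ is fixed, and we drop the index $i$ in formulas that
concern one species.

\subsection{Identities for regular functions}

Let $\rho$ be smooth and positive and $v=\na\log\rho$. The matrix $\na v$ is
symmetric, and
\begin{align}\label{2.sqrt}
  \na\sqrt\rho=\tfrac12\sqrt\rho\,v,\quad
  \na\sqrt[4]{\rho}=\tfrac14\sqrt[4]{\rho}\,v,\quad
  \na^2\sqrt\rho=\sqrt\rho\,\big(\tfrac12\na v+\tfrac14v\otimes v\big).
\end{align}
Hence $\rho\na(\Delta\sqrt\rho/\sqrt\rho)
=\rho\na(\frac12\diver v+\frac14|v|^2)=\frac12\diver(\rho\na v)$ or, in weak form,
\begin{align}\label{2.bohm}
  \int_{\T^d}\Delta\sqrt\rho\,\big(2\na\sqrt\rho\cdot\psi
  +\sqrt\rho\diver\psi\big)dx=\frac12\int_{\T^d}\rho\na v:\na\psi\,dx.
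\end{align}
After division by $\eps$, equation \eqref{1.mom} therefore says that $R=0$, where
\begin{equation}\label{2.R}
\begin{aligned}
  & R:=\pa_t(\rho u)+\diver(\rho A)+\rho b+u, \\
  & A:=u\otimes u-\na u-\tfrac12\na v,\qquad
  b:=|u|^2u+\eps^{-1}(k^{-1}u+\na\bar\rho).
\end{aligned}
\end{equation}
We call $(\rho,u)$ {\em regular} if $\rho,u\in W^{1,1}(0,T;H^\ell)$ for every
$\ell$, $\inf\rho>0$, and $\pa_t\rho+\diver(\rho u)=0$. The next lemma collects
known computations \cite{BrDe03,Jue10,VaYu16}.

\begin{lemma}\label{lem.id}
Every regular pair satisfies
\begin{align}
  \frac{d}{dt}\int_{\T^d}\rho\big(\tfrac12|u|^2+\tfrac14|v|^2\big)dx
  &=\int_{\T^d}\Big(\pa_t(\rho u)\cdot u
  -\rho\big(u\otimes u-\tfrac12\na v\big):\na u\Big)dx, \label{2.id1} \\
  \frac{d}{dt}\int_{\T^d}\rho u\cdot v\,dx
  &=\int_{\T^d}\Big(\pa_t(\rho u)\cdot v-\rho(u\otimes u):\na v
  +\rho(\na u)^T:\na u\Big)dx, \label{2.id2} \\
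  \int_{\T^d}\rho|v|^4dx &\le 11\int_{\T^d}\rho|\na v|^2dx. \label{2.id3}
\end{align}
\end{lemma}

\begin{proof}
Let $D_t=\pa_t+u\cdot\na$. The mass equation gives
$\frac{d}{dt}\int\rho f\,dx=\int\rho D_tf\,dx$ for any $f$, as well as
$$
  \rho D_tu=\pa_t(\rho u)+\diver(\rho u\otimes u),\qquad
  \rho D_tv=-\diver\big(\rho(\na u)^T\big).
$$
The second formula is $\rho$ times the gradient of $D_t\log\rho=-\diver u$.
Choosing $f=\frac12|u|^2+\frac14|v|^2$ and $f=u\cdot v$ and integrating by parts,
we obtain \eqref{2.id1} and \eqref{2.id2}. Next,
$$
  \int_{\T^d}\rho|v|^4dx=\int_{\T^d}\na\rho\cdot v|v|^2dx
  =-\int_{\T^d}\rho\na v:\big(|v|^2I+2v\otimes v\big)dx.
$$
The matrix in parentheses has norm $\sqrt{d+8}\,|v|^2$, so \eqref{2.id3} follows
from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Local existence of solutions}\label{sec.loc}

Let $X_N$ be the space of $\R^d$-valued trigonometric polynomials of degree at
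most $N$, and let $P_N$ be the $L^2$-orthogonal projection onto $X_N$. We look for
$\rho_i>0$ and $z_i\in C^1([0,T];X_N)$, $i=1,2$, such that
\begin{align}\label{2.gal}
  \pa_t\rho_i+\diver(\rho_iz_i)=\tfrac14\Delta\rho_i,\qquad P_NR_i=0,
  \qquad\mbox{where }u_i:=z_i-\tfrac14v_i.
\end{align}
The first equation is exactly \eqref{1.mass}. We suppress the index $N$ until
Section~\ref{sec.lim}.

To define the initial values, we smooth $\sqrt{\rho^0}$ by the heat semigroup,
$g=e^{\Delta/N}\sqrt{\rho^0}>0$, and set $\rho(0)=g^2$. We choose $z(0)\in X_N$
such that $gz(0)$ is the orthogonal projection of
$\sqrt{\rho^0}u^0+\frac12\na g$ onto $gX_N$. Since $gu(0)=gz(0)-\frac12\na g$,
\begin{align}\label{2.init}
  P_N(\rho u)(0)=P_N\big(g\sqrt{\rho^0}u^0\big),\qquad
  \|gu(0)\|_{L^2}\le\|\sqrt{\rho^0}u^0\|_{L^2}+\|\na g\|_{L^2}.
\end{align}
The semigroup does not increase the norms of $L^4$ and $H^1$, and
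$\int\log g\,dx\ge\int\log\sqrt{\rho^0}\,dx$ by Jensen's inequality. Thus, the
initial values of $E$, $H$, and
$$
  G(\rho):=\sum_{i=1}^2\int_{\T^d}(\rho_i-\log\rho_i)dx\ge0
$$
are bounded uniformly in $N$ and $\eps$.

Let $T'\le T$ and let $z\in C([0,T'];X_N)$ be given. The first equation in
\eqref{2.gal} is linear and parabolic, with coefficients that are smooth in $x$.
It has a unique solution $\rho[z]$, which belongs to $C^1([0,T'];H^\ell)$ for all
$\ell$. If $\sup_t\|z(t)\|_{L^2}\le M$, all spatial derivatives of $z$ are bounded.
The maximum principle then gives
$$
  \rho[z](t)\ge(\min g^2)\exp\bigg(-\int_0^t\|\diver z\|_{L^\infty}d\tau\bigg)
  \ge c>0,
$$
and the $H^\ell$ energy estimate bounds $\rho[z]$ in $C([0,T'];H^\ell)$. The
difference $\rho[z]-\rho[\tilde z]$ solves the same equation with zero initial
value and source $-\diver(\rho[\tilde z](z-\tilde z))$. So $z\mapsto\rho[z]$ is
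Lipschitz continuous from this ball to $C([0,T'];H^\ell)$. The constants depend on
$M$ and $N$ but not on $T'$.

We write $\pa_t(\rho u)=\rho\pa_tz+z\pa_t\rho-\frac14\na\pa_t\rho$ and eliminate
$\pa_t\rho$ by the first equation in \eqref{2.gal}. The second one becomes
$P_N(\rho_i\pa_tz_i)=P_NF_i$, where $F_i$ is a polynomial in $1/\rho_i$, $\rho_1$,
$\rho_2$, $z_i$, and their spatial derivatives. The operator
$\zeta\mapsto P_N(\rho_i\zeta)$ on $X_N$ is symmetric and bounded from below by
$c$. Inverting it, we arrive at an equation
$$
  z(t)=z(0)+\int_0^t\Phi[z](\tau)d\tau\quad\mbox{for }z=(z_1,z_2),
$$
in which $\Phi[z](\tau)$ depends only on $z|_{[0,\tau]}$, and $\Phi$ is bounded
and Lipschitz continuous on balls of $C([0,T'];X_N^2)$, uniformly in $T'$. By the
contraction principle, a solution on $[0,t_0]$ that is bounded by $M$ extends by a
time step that is independent of $t_0\ge0$. Hence \eqref{2.gal} has a regular
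solution, which continues as long as $z$ stays bounded.

\subsection{Approximate entropy inequality}

The following lemma is the only a priori estimate of the proof.

\begin{lemma}[Entropy inequality]\label{lem.HN}
On its interval of existence, the solution to \eqref{2.gal} satisfies
$$
  (2E+H+\eps G)(t)+\int_0^t\bigg(\D+\int_{\T^d}\Big(|\na\bar\rho|^2
  +\frac\eps5\sum_{i=1}^2\rho_i|\na v_i|^2\Big)dx\bigg)d\tau\le C_0,
$$
where $C_0$ depends only on $\rho^0$, $u^0$, $k_1$, $k_2$.
\end{lemma}

\begin{proof}
The mass equations imply that
\begin{align*}
  & \frac{d}{dt}\int_{\T^d}\frac{\bar\rho^2}{2}dx
  =\sum_{i=1}^2\int_{\T^d}\rho_iu_i\cdot\na\bar\rho\,dx, \\
  & \frac{dH}{dt}=\sum_{i=1}^2k_i^{-1}\int_{\T^d}\rho_iu_i\cdot v_i\,dx,\qquad
  \frac{dG}{dt}=\sum_{i=1}^2\int_{\T^d}u_i\cdot v_i\,dx.
\end{align*}
We multiply \eqref{2.R} by $u_i$ and by $v_i$, integrate by parts, and insert
\eqref{2.id1} and \eqref{2.id2}:
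\begin{align*}
  \eps\sum_{i=1}^2\int_{\T^d}R_i\cdot u_i\,dx &= \frac{dE}{dt}+\D, \\
  \eps\sum_{i=1}^2\int_{\T^d}R_i\cdot v_i\,dx &= \frac{d}{dt}(H+\eps G+K)
  +\int_{\T^d}\bigg(|\na\bar\rho|^2
  +\eps\sum_{i=1}^2\rho_i\Big(\frac12|\na v_i|^2+q_i\Big)\bigg)dx,
\end{align*}
where
$$
  K=\eps\sum_{i=1}^2\int_{\T^d}\rho_iu_i\cdot v_i\,dx,\qquad
  q=\na u:\na v-(\na u)^T:\na u+|u|^2u\cdot v.
$$
Because $4u_i+v_i=4z_i\in X_N$, four times the first line plus the second line
equals zero. By Young's inequality, $|K|\le2E$ and
$$
  |q|\le2|\na u|^2+3|u|^4+\tfrac14|\na v|^2+\tfrac1{256}|v|^4.
$$
The first two terms are absorbed by $3\D$. For the other two, we use
\eqref{2.id3} and $\frac12-\frac14-\frac{11}{256}>\frac15$. This leaves
$$
  \frac{d}{dt}(4E+K+H+\eps G)+\D+\int_{\T^d}\Big(|\na\bar\rho|^2
  +\frac\eps5\sum_{i=1}^2\rho_i|\na v_i|^2\Big)dx\le0.
$$
It remains to integrate in time and to use $2E\le4E+K\le6E$.
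\end{proof}

As $H\ge-k_1^{-1}-k_2^{-1}$, every term in the lemma is bounded. In particular,
$\int\rho|z|^2dx\le C(\eps)$, and $\rho(t)$ stays in the weakly compact subset of
$L^2$ given by $\varrho\ge0$, $\int\varrho\,dx=\int g^2dx$, and
$\|\varrho\|_{L^2}\le C$. On the product of this set and the unit sphere of $X_N$,
the function $(\varrho,\zeta)\mapsto\int\varrho|\zeta|^2dx$ is continuous. It is
also positive, since a nonzero trigonometric polynomial vanishes only on a null
set. So it has a positive minimum, $z$ stays bounded, and the solution exists on
$[0,T]$.

\subsection{Further uniform estimates}

Let $L^p_\rho$ be the space with norm $\|\rho^{1/p}f\|_{L^p(Q)}$. By
Lemma~\ref{lem.HN} and \eqref{2.id3}, we have, uniformly in $N$,
\begin{align}\label{2.bd}
  \|\sqrt\rho\,(1,u,v)\|_{L^\infty(0,T;L^2)}+\|(u,\na\bar\rho)\|_{L^2(Q)}
  +\|(u,v)\|_{L^4_\rho}+\|(\na u,\na v)\|_{L^2_\rho}\le C(\eps).
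\end{align}

\begin{lemma}[Space and time regularity]\label{lem.reg}
The following quantities are bounded uniformly in $N$:
\begin{itemize}
\item[(i)] $\sqrt\rho$ in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)$;
\item[(ii)] $\rho u$ in $L^\infty(0,T;L^{3/2})\cap L^2(0,T;W^{1,3/2})$;
\item[(iii)] $A$ in $L^2_\rho$, $b$ in $L^{4/3}_\rho$, and
$\diver(\rho A)+\rho b+u$ in $L^{4/3}(0,T;(H^s)')$ for $s>d/2+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) follows from \eqref{2.bd}, \eqref{2.sqrt}, and
$\pa_t\sqrt\rho=-\frac12\sqrt\rho(\diver u+u\cdot v)$. Since $d\le3$, it bounds
$\sqrt\rho$ in $L^\infty(0,T;L^6)$. This gives (ii), because
$\rho u=\sqrt\rho\cdot\sqrt\rho u$ and
$\na(\rho u)=\sqrt\rho\cdot\sqrt\rho(\na u+u\otimes v)$. The bounds for $A$ and
$b$ follow from \eqref{2.bd} and
$\|\na\bar\rho\|_{L^{4/3}_\rho}\le\|\rho\|_{L^3(Q)}^{3/4}\|\na\bar\rho\|_{L^2(Q)}$.
They control $\rho A$ and $\rho b$ in $L^{4/3}(0,T;L^1)$, and
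$H^s\hookrightarrow W^{1,\infty}$ gives the last claim.
\end{proof}

\subsection{Limit $N\to\infty$}\label{sec.lim}

We now denote the solution to \eqref{2.gal} by $(\rho^N,u^N)$ and pass to
subsequences without mention.

{\em Step 1: Pointwise convergence.} By Lemma~\ref{lem.reg}(i) and the
Aubin--Lions lemma,
\begin{align}\label{2.conv}
  \sqrt{\rho^N}\to\sqrt\rho\quad\mbox{strongly in }C([0,T];L^2)\cap L^2(0,T;H^1)
  \mbox{ and weakly in }L^2(0,T;H^2).
\end{align}
As $\rho^N$ is bounded in $L^3(Q)$, also $\rho^N\to\rho$ in $L^2(Q)$. For every
$t$, we have $\sqrt{\rho(t)}\in H^1$, and the bound for $G$ and Fatou's lemma show
that $\rho(t)>0$ a.e.

The momenta $m^N=\rho^Nu^N$ are relatively compact in $L^2(Q)$. Indeed, for fixed
$n$, the sequence $(P_nm^N)_{N\ge n}$ is bounded in $W^{1,4/3}(0,T;X_n)$ by
\eqref{2.gal} and Lemma~\ref{lem.reg}, and hence relatively compact in $L^2(Q)$.
Moreover, $\|(I-P_n)m^N\|_{L^2(Q)}\to0$ as $n\to\infty$ uniformly in $N$, by
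Lemma~\ref{lem.reg}(ii) and the compactness of $W^{1,3/2}\hookrightarrow L^2$. Let
$m$ be the limit of $m^N$, and set $u=m/\rho$ and $v=2\na\sqrt\rho/\sqrt\rho$. Then
$$
  (\rho^N,u^N,v^N)\to(\rho,u,v)\quad\mbox{a.e. in }Q.
$$

{\em Step 2: Nonlinear terms.} A sequence that converges a.e.\ and is bounded in
$L^p(Q)$, $1<p<\infty$, converges weakly in $L^p(Q)$ to the same limit. By
\eqref{2.bd}, this applies to $(\rho^N)^{3/4}|u^N|^2u^N$ with $p=4/3$ and to
$$
  u^N,\quad \sqrt{\rho^N}f^N,\quad \sqrt{\rho^N}f^N\otimes h^N
  \qquad(f,h\in\{u,v\})
$$
with $p=2$. Consequently, the sequence
$$
  \sqrt{\rho^N}\na f^N=\na\big(\sqrt{\rho^N}f^N\big)
  -\tfrac12\sqrt{\rho^N}f^N\otimes v^N,
$$
which is bounded in $L^2(Q)$, converges weakly in $L^2(Q)$ to
$\sqrt\rho\na f:=\na(\sqrt\rho f)-f\otimes\na\sqrt\rho$. From now on, $\na f$
denotes this function divided by $\sqrt\rho$. The limit inherits \eqref{2.bd} and
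the bounds of Lemma~\ref{lem.reg}. As products of a strongly and a weakly
convergent factor, all terms of $\rho^NA^N$ and $\rho^Nb^N$ converge weakly in
$L^1(Q)$ to those of $\rho A$ and $\rho b$. For the same reason, identity
\eqref{2.bohm}, integrated in time, and the product rule
\begin{align}\label{2.prod}
  \na(\rho f)=\rho(\na f+f\otimes v),\quad f\in\{u,v\},
\end{align}
remain valid in the limit.

{\em Step 3: Conclusion.} We can now let $N\to\infty$ in the weak form of
\eqref{2.gal}. In the momentum equation, we use \eqref{2.init} and first take test
functions with values in a fixed $X_n$, and then argue by density. We obtain
\eqref{1.massw}, the equation $R=0$ in the sense of distributions, and, through
\eqref{2.bohm}, its weak form \eqref{1.momw}. Thus $(\rho,u)$ is a weak solution.

The regularity \eqref{1.time} follows from Lemma~\ref{lem.reg} and
$\pa_t\rho=2\sqrt\rho\,\pa_t\sqrt\rho$. If $d=1$, then $\sqrt\rho\in L^\infty(Q)$
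and so $\pa_t\rho\in L^2(Q)$. Finally, \eqref{2.sqrt} and \eqref{2.id3} give
$$
  \int_{\T^d}\big(|\Delta\sqrt{\rho^N}|^2+|\na\sqrt[4]{\rho^N}|^4\big)dx
  \le\Big(\frac32+\frac{11}{8}+\frac{11}{256}\Big)\int_{\T^d}\rho^N|\na v^N|^2dx,
$$
and the constant is less than $3$. Therefore, Lemma~\ref{lem.HN} yields
\eqref{1.H}, by Fatou's lemma for $H$ and weak lower semicontinuity for the norms.

\subsection{Energy equality}

Only \eqref{1.E} is left to prove. By Lemma~\ref{lem.reg}(ii) and \eqref{1.time},
$m=\rho u$ is weakly continuous in time with values in $L^{3/2}$. So
$u(t)=m(t)/\rho(t)$ is defined for every $t$, and $u(0)=u^0$.

Let $f_\eta$ be the convolution of $f$ in $x$ with a standard nonnegative
mollifier of width $\eta$. For $\theta>0$, we set
$$
  r=\rho_\eta+\theta,\qquad \av{f}=\frac{(\rho f)_\eta}{r},\qquad
  U=\av{u},\qquad V=\av{v}=\na\log r.
$$

\begin{lemma}[Weighted mollification]\label{lem.av}
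If $1<p<\infty$ and $f\in L^p_\rho$, then $r^{1/p}\av{f}\to\rho^{1/p}f$ strongly
in $L^p(Q)$ as $(\eta,\theta)\to0$.
\end{lemma}

\begin{proof}
The convergence holds in measure, since $(\rho f)_\eta\to\rho f$ and $r\to\rho$ in
$L^1(Q)$ and $\rho>0$ a.e. H\"older's inequality gives
$|(\rho f)_\eta|^p\le\rho_\eta^{p-1}(\rho|f|^p)_\eta$, and hence
\begin{align}\label{2.jensen}
  r|\av{f}|^p\le(\rho|f|^p)_\eta.
\end{align}
The right-hand side converges in $L^1(Q)$, so Vitali's theorem applies.
\end{proof}

Gradients are covered by the same lemma. Indeed, \eqref{2.prod} and the quotient
rule show that
$$
  \na\av{f}=\av{\na f}+\av{f\otimes v}-\av{f}\otimes\av{v},\quad f\in\{u,v\}.
$$
After multiplication by $\sqrt r$, the last two terms have the same limit in
$L^2(Q)$, by Lemma~\ref{lem.av} with $p=2$ and $p=4$. Thus, strongly,
\begin{equation}\label{2.strong}
\begin{aligned}
  & \sqrt r\,(\na U,\na V,\av{A})\to\sqrt\rho\,(\na u,\na v,A)
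  \quad\mbox{in }L^2(Q), \\
  & r^{1/4}U\to\rho^{1/4}u\quad\mbox{in }L^4(Q),\qquad
  r^{3/4}\av{b}\to\rho^{3/4}b\quad\mbox{in }L^{4/3}(Q).
\end{aligned}
\end{equation}
For fixed $\theta$, we have $U\to\rho u/(\rho+\theta)$ in $L^2(Q)$ as $\eta\to0$,
because $m\in L^2(Q)$. This limit tends to $u$ in $L^2(Q)$ as $\theta\to0$. We may
therefore fix a sequence $(\eta,\theta)\to0$ along which also $U\to u$ in $L^2(Q)$.

Mollifying the mass equation and the equation $R=0$, we find that
$$
  \pa_tr+\diver(rU)=0,\qquad \pa_t(rU)+\diver(r\av{A})+r\av{b}+u_\eta=0.
$$
In particular, $(r,U)$ is a regular pair, and \eqref{2.id1} gives
\begin{align*}
  \int_{\T^d}r\big(\tfrac12|U|^2+\tfrac14|V|^2\big)dx\bigg|_0^t
  &=\int_0^t\int_{\T^d}r\big(\av{A}-U\otimes U+\tfrac12\na V\big):\na U\,dxd\tau \\
  &\phantom{xx}-\int_0^t\int_{\T^d}\big(r\av{b}+u_\eta\big)\cdot U\,dxd\tau.
\end{align*}
The right-hand side converges by \eqref{2.strong} and the choice of
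$(\eta,\theta)$. At each fixed time, $\int r|U|^2dx\to\int\rho|u|^2dx$, since
\eqref{2.jensen} gives the upper bound and Fatou's lemma the lower bound. The same
holds for $V$. Because $A-u\otimes u+\frac12\na v=-\na u$, the limit is
$$
  \int_{\T^d}\Big(\frac12\rho|u|^2+|\na\sqrt\rho|^2\Big)dx\bigg|_0^t
  =-\int_0^t\int_{\T^d}\big(\rho|\na u|^2+\rho b\cdot u+|u|^2\big)dxd\tau.
$$
We multiply by $\eps$, sum over the species, and add the identity
$$
  \frac12\int_{\T^d}\bar\rho^2dx\bigg|_0^t
  =\sum_{i=1}^2\int_0^t\int_{\T^d}\rho_iu_i\cdot\na\bar\rho\,dxd\tau,
$$
which holds since $\bar\rho\in L^2(0,T;H^1)$ and
$\pa_t\bar\rho=-\diver(m_1+m_2)\in L^2(0,T;(H^1)')$. The result is \eqref{1.E},
and Theorem~\ref{thm.ex} is proved. \qed

\begin{remark}[Integrability of $\pa_t\rho_i$]\label{rem.time}\rm
This remark is not used in the proofs. We show that for $d=2,3$ there are data
satisfying (A2) for which no weak solution has both \eqref{1.H} and
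$\pa_t\rho\in L^2(Q)$.

Suppose that a solution has both properties. Let $f=\sqrt\rho$ and $h=\beta(f)$,
where $\beta(0)=0$, $\beta'(y)=(\min\{y,M\}^{1/2}-1)_+$, and $M>1$. Since
$|\na f|^2=4f|\na\sqrt[4]{\rho}|^2$, the chain rule gives
$h\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$ and
$$
  2|\pa_th\,\Delta h|\le|\pa_t\rho|\big(|\Delta f|+2|\na\sqrt[4]{\rho}|^2\big)
  \in L^1(Q).
$$
Hence $\|\na h(0)\|_{L^2}^2\le\int f(t)|\na f(t)|^2dx+C$ with $C$ independent of
$M$. The integral is finite for a.e.\ $t$, as $H^2\hookrightarrow L^\infty$.
Letting $M\to\infty$, we conclude that $f(0)|\na f(0)|^2\in L^1$. Now take $u^0=0$
and $\sqrt{\rho^0}=|\log|x'||^{1/3}$ for small $x'=(x_1,x_2)$, smooth and positive
elsewhere. These data satisfy (A2), but
$f(0)|\na f(0)|^2=(9|x'|^2|\log|x'||)^{-1}$ is not integrable near $x'=0$.
\qed\end{remark}

\section{Proof of Theorem \ref{thm.eps}}\label{sec.eps}

From here on, $C$ is independent of $\eps$. Since $H$ is bounded from below,
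\eqref{1.E} and \eqref{1.H} give
\begin{equation}\label{3.bd}
\begin{aligned}
  \|\rho_i^\eps\|_{L^\infty(0,T;L^2)}+\|\bar\rho^\eps\|_{L^2(0,T;H^1)}
  +\|\sqrt{\rho_i^\eps}u_i^\eps\|_{L^2(Q)} &\le C, \\
  \|\sqrt{\rho_i^\eps}u_i^\eps\|_{L^\infty(0,T;L^2)}
  +\big\|\big(u_i^\eps,\sqrt{\rho_i^\eps}\na u_i^\eps,
  \Delta\sqrt{\rho_i^\eps}\big)\big\|_{L^2(Q)} &\le C\eps^{-1/2}, \\
  \big\|\big(\sqrt[4]{\rho_i^\eps}u_i^\eps,
  \na\sqrt[4]{\rho_i^\eps}\big)\big\|_{L^4(Q)} &\le C\eps^{-1/4}.
\end{aligned}
\end{equation}

\begin{lemma}[Approximate Darcy law]\label{lem.darcy}
For all $\psi\in C^\infty(\overline Q;\R^d)$ and $t\in[0,T]$,
$$
  \bigg|\int_0^t\int_{\T^d}\bigg(\sum_{i=1}^2k_i^{-1}\rho_i^\eps u_i^\eps
  +\bar\rho^\eps\na\bar\rho^\eps\bigg)\cdot\psi\,dxd\tau\bigg|
  \le C\eps^{1/4}\|\psi\|_{C^1(\overline Q)}.
$$
\end{lemma}

\begin{proof}
We omit the indices. A cutoff in time shows that, for a.e.\ $t$, equation
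\eqref{1.momw} holds on $(0,t)$ with the additional term
$-\eps\int(\rho u\cdot\psi)(t)dx$ on the right. This term and the initial one are
at most $C\eps^{1/2}\|\psi\|_{L^\infty}$. By \eqref{3.bd} and H\"older's
inequality, the $L^1(Q)$ norms of $\rho u$, $\rho u\otimes u$, $\rho\na u$, $u$,
and $\sqrt\rho\Delta\sqrt\rho$ are at most $C\eps^{-1/2}$, while those of
$$
  \rho|u|^3=\sqrt[4]{\rho}\,|\sqrt[4]{\rho}u|^3\quad\mbox{and}\quad
  \Delta\sqrt\rho\,\na\sqrt\rho=2\sqrt[4]{\rho}\,\Delta\sqrt\rho\,\na\sqrt[4]{\rho}
$$
are at most $C\eps^{-3/4}$. Each of these terms carries the factor $\eps$. Summing
over $i$ proves the claim for a.e.\ $t$, and by continuity for all $t$.
\end{proof}

By \eqref{3.bd}, $\rho_i^\eps u_i^\eps$ is bounded in $L^2(0,T;L^{4/3})$, and so
$\pa_t\bar\rho^\eps$ is bounded in $L^2(0,T;(W^{1,4})')$. Weak compactness and the
Aubin--Lions lemma give the convergences stated in the theorem, together with
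$\na\bar\rho^\eps\rightharpoonup\na\bar\rho$ in $L^2(Q)$. The limit in
\eqref{1.massw} and in Lemma~\ref{lem.darcy} yields
\begin{align}\label{3.lim}
  \pa_t\rho_i+\diver J_i=0,\quad \rho_i(0)=\rho_i^0\ \mbox{ in }(W^{1,4})',\qquad
  k_1^{-1}J_1+k_2^{-1}J_2=-\bar\rho\na\bar\rho.
\end{align}
The last identity is equivalent to
$$
  J_1+J_2=-(k_1\rho_1+k_2\rho_2)\na\bar\rho
  +(k_2-k_1)(k_2^{-1}J_2+\rho_2\na\bar\rho).
$$
Inserting it in the sum of the two mass equations, we obtain \eqref{1.lim}. \qed

\section{Proof of Theorem \ref{thm.eps2}: relative entropy inequality}
\label{sec.eps2}

\begin{lemma}[Relative entropy inequality]\label{lem.rel}
Under the assumptions of Theorem~\ref{thm.eps2},
$$
  \|\bar\rho^\eps-\sigma\|_{L^\infty(0,T;L^2)}^2
  +\sum_{i=1}^2\int_Q\rho_i^\eps|u_i^\eps-\bar u|^2dxdt\le C\eps^{1/4}.
$$
\end{lemma}

\begin{proof}
Let $m^\eps=\rho_1^\eps u_1^\eps+\rho_2^\eps u_2^\eps$. We use the energy
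inequality, equation \eqref{1.massw} with $\phi=\sigma$ (cut off at time $t$), and
$\pa_t\sigma=\sigma\Delta\sigma+|\na\sigma|^2=\frac12\Delta(\sigma^2)$. For a.e.\
$t$, they give
\begin{align*}
  & \frac12\int_{\T^d}\bar\rho^\eps(t)^2dx
  +\sum_{i=1}^2\int_0^t\int_{\T^d}\rho_i^\eps|u_i^\eps|^2dxd\tau
  \le\frac12\|\bar\rho^0\|_{L^2}^2+C\eps, \\
  & {-\int_{\T^d}}(\bar\rho^\eps\sigma)(t)dx=-\|\bar\rho^0\|_{L^2}^2
  -\int_0^t\int_{\T^d}\big(\bar\rho^\eps\sigma\Delta\sigma
  +\bar\rho^\eps|\na\sigma|^2+m^\eps\cdot\na\sigma\big)dxd\tau, \\
  & \frac12\int_{\T^d}\sigma(t)^2dx=\frac12\|\bar\rho^0\|_{L^2}^2
  +\frac12\int_0^t\int_{\T^d}\sigma^2\Delta\sigma\,dxd\tau.
\end{align*}
We sum these relations and complete the square by adding the integral of
$2m^\eps\cdot\na\sigma+\bar\rho^\eps|\na\sigma|^2$ to both sides. Since
$\int(\frac12(\bar\rho^\eps)^2\Delta\sigma
+\bar\rho^\eps\na\bar\rho^\eps\cdot\na\sigma)dx=0$, the result is
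\begin{align*}
  \frac12&\int_{\T^d}(\bar\rho^\eps-\sigma)^2(t)dx
  +\sum_{i=1}^2\int_0^t\int_{\T^d}\rho_i^\eps|u_i^\eps+\na\sigma|^2dxd\tau \\
  &\le C\eps+\int_0^t\int_{\T^d}(m^\eps+\bar\rho^\eps\na\bar\rho^\eps)
  \cdot\na\sigma\,dxd\tau
  +\frac12\int_0^t\int_{\T^d}(\bar\rho^\eps-\sigma)^2\Delta\sigma\,dxd\tau.
\end{align*}
The first integral on the right is at most $C\eps^{1/4}$ by Lemma~\ref{lem.darcy}.
As $\Delta\sigma$ is bounded, the claim follows from Gronwall's inequality.
\end{proof}

Consider any subsequence as in Theorem~\ref{thm.eps}. Lemma~\ref{lem.rel} shows
that $\bar\rho=\sigma$ and, by the Cauchy--Schwarz inequality, that
$\|\rho_i^\eps u_i^\eps-\rho_i^\eps\bar u\|_{L^1(Q)}\le C\eps^{1/8}$. Hence
$J_i=\rho_i\bar u$, and \eqref{3.lim} becomes
$$
  \pa_t\rho_i+\diver(\rho_i\bar u)=0,\qquad \rho_i(0)=\rho_i^0,
$$
which is \eqref{1.BT} because $\bar u=-\na\bar\rho$. For the given smooth field
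$\bar u$, this linear problem has only one weak solution. To see this, test the
difference of two solutions with the smooth solution to
$\pa_t\phi+\bar u\cdot\na\phi=\chi$, $\phi(T)=0$, where $\chi\in C_0^\infty(Q)$ is
arbitrary. The limit is therefore independent of the subsequence, and the whole
family converges. \qed

\end{document}
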